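\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{,}{a}{}{;}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ann}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\pto}{\overset{p}{\longrightarrow}}

\begin{document}
\title{Distribution-free bootstrap consistency in Mack's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mack's chain ladder model specifies only two conditional moments, but the known consistency theorem for the Mack bootstrap requires the parametric family of the development factors to be known. We construct a bootstrap that consistently estimates the conditional distribution of the reserve without any parametric, smoothness or higher moment assumption. For positive ultimate claims, it is consistent as soon as the estimation variance is negligible relative to the process variance, which is an explicit condition on the variance parameters. The condition is sharp: where it fails, no procedure is consistent.

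We also settle whether the estimation uncertainty can be mimicked on its own scale. Given the $\ell_N\to\infty$ youngest entries of a diagonal of length $N+1$, our bootstrap does so if $\ell_N=o(N)$. Otherwise no procedure does, even if all transition distributions are known. In particular, no bootstrap is asymptotically pertinent given the whole diagonal.
\end{abstract}
\maketitle

\section{Introduction}

A non-life insurer has to hold capital against claims that have occurred but are not yet settled. The chain ladder method forecasts their total amount, and the model of \citet{Mack} supplies a standard error for this forecast from two conditional moment assumptions. Solvency calculations, however, need quantiles. These are commonly taken from the Mack bootstrap of \citet{EV}, which simulates future claims from a parametric family chosen by the actuary.

Several parts of this practice have been analysed. \citet{PH} characterize consistency of the estimated development factors, and \citet{EL} justify Mack's standard error by large exposure asymptotics in a compound Poisson model. Bootstraps based on a copula model and on a diffusion model are proposed by \citet{PO} and \citet{Bar}, and \citet{VV} study conditional prediction in a Dirichlet--Gamma model. \citet{MMP} complete the triangle non-parametrically from the development profiles of other accident years.

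The closest earlier result, and to our knowledge the strongest on bootstrap consistency in Mack's model, is due to \citet{SJ24}, who work in the framework of \citet{SJ22}. We cite their statements by the numbers of the arXiv version. Their Theorems 4.8 and 4.11 state that the Mack bootstrap is consistent, given the latest diagonal, if it uses the true parametric family. They also assume fourth moments, development factors $f_j\geq1$ with a finite product, a uniform bound on the parameter estimators, a lower bound $\epsilon>0$ on the individual development factors, and $\sum_j(j+1)^2\sigma_j^2\epsilon^{-j}<\infty$ for the variance parameters. They find that the smaller estimation uncertainty part is not mimicked, so that the Mack bootstrap is not pertinent in the sense of \citet{PP}. For a backward bootstrap they obtain pertinence under a high-level assumption.

This leaves two questions. Is there a bootstrap that is as distribution-free as the model? And can a bootstrap be pertinent? We answer both.
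\begin{itemize}
\item[(a)] One bootstrap is consistent whatever the distributions of the development factors are (Theorems \ref{thm:process} and \ref{thm:main}). Of the conditions just listed, only positivity of the ultimate claims and a variance condition $\rho_N\to0$ remain. For $\sigma_j^2\asymp j^{-\nu}$, this extends the range from at best $\nu>3$ to $\nu>2$. It also covers cases in which the variance of the reserve diverges.
\item[(b)] Neither of the two remaining conditions can be removed, for any procedure (Theorem \ref{thm:sharp}). Thus $\rho_N\to0$ is the exact condition for the distribution of the reserve to be estimable.
\item[(c)] The estimation uncertainty can be mimicked given a vanishing fraction of the diagonal (Theorem \ref{thm:pert}), and by no procedure given a positive fraction (Theorem \ref{thm:nopert}).
\end{itemize}

The idea of resampling from states close to the current one is that of the local bootstrap of \citet{PaPo}, and borrowing the development of similar accident years appears in \citet{MMP}. We avoid smoothness by the approximation argument known from universally consistent regression \citep{Stone}. The additional difficulty here is that a growing number of accident years share the same donors. The negative results use two-point arguments. Such arguments were applied to the estimation of conditional distributions by \citet{LP}, and the passage to almost every parameter follows Le Cam's treatment of superefficiency; see \citet[Chapter 8]{vdV}.

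Section \ref{sec:model} fixes the model and Section \ref{sec:boot} describes the bootstrap. Section \ref{sec:theory} treats its consistency, Section \ref{sec:pert} treats pertinence, and Section \ref{sec:concl} concludes. The proofs are in the appendix.

\section{The Chain Ladder Model}\label{sec:model}

\subsection{Asymptotic framework}
Let $X_{r,j}$ be the cumulative claim, after $j$ development years, of the accident year that lies $r$ years in the past. The observed triangle and the youngest part of its diagonal are
\[
\cD_N=(X_{r,j}:0\le j\le r\le N),\qquad \cQ_\ell=(X_{r,r}:0\le r\le \ell).
\]
The whole diagonal is $\cQ_N$. We let $N\to\infty$, so the triangle grows by adding older accident years. This is the framework of \citet{SJ24} with $N=I+n$ and $X_{r,j}=C_{I-r,j}$.

\subsection{Mack's model and the predictive root}

\begin{ann}[Mack's model]\label{A1}
The rows $(X_{r,j})_{j\ge0}$, $r\geq 0$, are independent copies of a positive sequence $(X_j)_{j\ge0}$ with $EX_0<\infty$ and
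\[
E(X_{j+1}|X_0,\dots,X_j)=f_jX_j,\qquad Var(X_{j+1}|X_0,\dots,X_j)=\sigma_j^2X_j,
\]
where $f_j>0$ and $\sigma_j^2\ge0$ are constants and $\sigma_0^2>0$.
\end{ann}

The rows need not be Markov chains. For $j<N$, the usual estimators are
\[
\wh f_j=\frac{\sum_{d=j+1}^NX_{d,j+1}}{\sum_{d=j+1}^NX_{d,j}},\qquad
\wh\sigma_j^2=\frac1{N-j-1}\sum_{d=j+1}^NX_{d,j}\Big(\frac{X_{d,j+1}}{X_{d,j}}-\wh f_j\Big)^2,
\]
with $\wh\sigma_{N-1}^2=0$. Write $F_{r,k}=\prod_{j=r}^{k-1}f_j$, and $\wh F_{r,k}$ for the same product of the $\wh f_j$. The reserve and its best estimate are
\[
R_N=\sum_{r=0}^N(X_{r,N}-X_{r,r}),\qquad \wh R_N=\sum_{r=0}^NX_{r,r}(\wh F_{r,N}-1).
\]
The predictive root $R_N-\wh R_N=U_N+T_N$ consists of a process part and an estimation part,
\[
U_N=\sum_{r=0}^N(X_{r,N}-X_{r,r}F_{r,N}),\qquad T_N=\sum_{r=0}^NX_{r,r}(F_{r,N}-\wh F_{r,N}).
\]

\subsection{Normalization and the variance ratio}
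Put
\[
\mu_j=EX_j,\qquad M_j=X_j/\mu_j,\qquad e_j=M_{j+1}-M_j,\qquad s_j=\sigma_j^2/(f_j^2\mu_j),
\]
and define $M_{r,j}$ and $e_{r,j}$ accordingly for row $r$. Then $(M_j)$ is a positive martingale with mean one, and $E(e_j^2|X_0,\dots,X_j)=s_jM_j$. Its limit $M_\infty$ is the normalized ultimate claim.

\begin{ann}[Ultimate claims]\label{A2}
{\rm(i)} $\sum_js_j<\infty$. {\rm(ii)} $M_\infty>0$ almost surely.
\end{ann}

Our results are governed by
\begin{equation}\label{eq:rho}
V_N=\sum_{j<N}(j+1)s_j,\qquad W_N=\sum_{j<N}\frac{(j+1)^2s_j}{N-j},\qquad \rho_N=\frac{W_N}{V_N}.
\end{equation}
The standard deviation of $U_N$ is $a_N=\mu_NV_N^{1/2}$, while $T_N=O_P(\mu_NW_N^{1/2})$ by Lemma \ref{lem:est}.

\begin{rem}[Comparison of assumptions]\label{rem:comp}
Under the assumptions of Theorem 4.11 of \citet{SJ24}, we have $s_j\asymp\sigma_j^2$ and $\sum_j(j+1)^2s_j<\infty$. Hence $a_N$ has a finite positive limit, and $\rho_N\to0$ by dominated convergence. Moreover $X_j\ge\epsilon^j$, so the martingale differences $e_j/M_j>-1$ satisfy $\sum_jE(e_j/M_j)^2\le\sum_j\sigma_j^2\epsilon^{-j}<\infty$. Therefore $M_\infty=M_0\prod_j(1+e_j/M_j)>0$. Their setting is thus contained in ours.
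\end{rem}

For distributions on $\mathbb R$ and $a>0$, we use the bounded Lipschitz distance at scale $a$,
\[
\beta_a(G,H)=\sup\Big\{\Big|\int g\,dG-\int g\,dH\Big|:\ |g|\le1,\ \mathrm{Lip}(g)\le1/a\Big\},\qquad\beta=\beta_1.
\]
It is translation invariant and metrizes weak convergence. Changing $a$ by a bounded factor changes $\beta_a$ by at most a bounded factor. The Mallows distance is denoted by $d_2$.

\section{A Distribution-free Bootstrap Scheme}\label{sec:boot}

Each young accident year copies the individual development factors of an old accident year that had nearly the same cumulative claim at the same age. Fix an integer $k_0\ge1$ and bandwidths $h=h_N\in(0,1]$ with $h\to0$ and $Nh\to\infty$, for instance $h=N^{-1/3}$. The intervals $[e^{kh},e^{(k+1)h})$, $k\in\mathbb Z$, are called \emph{cells}. Let $L=\lfloor N/2\rfloor$. As usual, $E^*$ and $\cL^*$ denote expectation and distribution given $\cD_N$.

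\subsection{The bootstrap algorithm}
\begin{itemize}
\item[Step 1.] Compute $\wh f_j$ and $\wh\sigma_j^2$ for $j<N$.
\item[Step 2.] For $r<L$, let $\cN_r$ be the set of \emph{donors} $d\in\{L,\dots,N\}$ for which $X_{d,r}$ lies in the cell of $X_{r,r}$, and let $k_r=|\cN_r|$. Call row $r$ \emph{matched} if $r<L$ and $k_r\ge k_0$.
\item[Step 3.] Independently for each matched row, draw $d_r$ uniformly from $\cN_r$ and set
\[
\tau_r=L,\qquad X_{r,L}^*=X_{r,r}\,X_{d_r,L}/X_{d_r,r}.
\]
For all other rows set $\tau_r=r$ and $X_{r,r}^*=X_{r,r}$.
\item[Step 4.] Continue the rows independently from column $\tau_r$ to column $N$. Draw $X^*_{r,j+1}>0$ from an arbitrary working family with conditional mean $\wh f_jX_{r,j}^*$ and variance $\wh\sigma_j^2X_{r,j}^*$. Set
\[
U_N^*=\sum_{r=0}^N\big(X_{r,N}^*-\wh F_{\tau_r,N}\,E^*X^*_{r,\tau_r}\big).
\]
\item[Step 5.] With new independent standard normal variables $\zeta_j$, set
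\[
\wh f_j^*=\wh f_j+\wh\sigma_j\zeta_j\Big(\sum_{d=j+1}^NX_{d,j}\Big)^{-1/2},\qquad
T_N^*=\sum_{r=0}^NX_{r,r}\Big(\wh F_{r,N}-\prod_{j=r}^{N-1}\wh f_j^*\Big).
\]
\item[Step 6.] Let $q^*(u)$ be the $u$-quantile of $\cL^*(U_N^*+T_N^*)$, computed by repeating Steps 3--5. The prediction interval is $\mathcal I_N=[\wh R_N+q^*(\alpha/2),\ \wh R_N+q^*(1-\alpha/2)]$.
\end{itemize}

\begin{rem}[On the bootstrap proposal]
For a matched row, $E^*X^*_{r,L}$ is an explicit average over its donors. The working family may be misspecified, because its contribution vanishes asymptotically. In a small triangle with no matched row, the scheme reduces to a parametric Mack-type bootstrap. Step 5 is the estimation step of \citet{EV} with Gaussian errors and with the sign of $T_N$.
\end{rem}

\section{Asymptotic Theory for the Distribution-free Bootstrap}\label{sec:theory}

\subsection{Conditional bootstrap asymptotics: process uncertainty}

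\begin{thm}[Consistency for the process part]\label{thm:process}
Suppose Assumptions \ref{A1} and \ref{A2} hold.
\begin{itemize}
\item[(i)] If $\rho_N\to0$, then $\beta_{a_N}\big(\cL^*(U_N^*),\cL(U_N|\cQ_N)\big)\pto0$.
\item[(ii)] If $\sum_j(j+1)s_j<\infty$, then $a_N^{-1}d_2\big(\cL^*(U_N^*),\cL(U_N|\cQ_N)\big)\pto0$.
\end{itemize}
\end{thm}

Part (ii) gives the Mallows consistency of Theorem 4.8 of \citet{SJ24} without a parametric family. Its condition says precisely that the variance of $U_N/\mu_N$ stays bounded. In that case $U_N/a_N$ converges in $L_2$ to
\[
Y_\infty=V_\infty^{-1/2}\sum_{r\ge0}(M_{r,\infty}-M_{r,r}),\qquad\text{and we put}\quad\cG=\cL(Y_\infty|\cQ_\infty).
\]
Part (i) does not require a limiting distribution to exist.

\subsection{Conditional bootstrap asymptotics: the whole predictive root}

\begin{thm}[Distribution-free bootstrap consistency]\label{thm:main}
Suppose Assumptions \ref{A1} and \ref{A2} hold and $\rho_N\to0$. Then
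\begin{align*}
\beta_{a_N}\big(\cL^*(U_N^*+T_N^*),\ \cL(R_N-\wh R_N|\cQ_N)\big)&\pto0,\\
\beta_{a_N}\big(\cL^*(\wh R_N+U_N^*+T_N^*),\ \cL(R_N|\cQ_N)\big)&\pto0.
\end{align*}
If in addition $V_\infty<\infty$ and $\cG$ almost surely has no atoms, then $P(R_N\in\mathcal I_N|\cQ_N)\pto1-\alpha$.
\end{thm}

For Markov rows, $\cL(R_N|\cQ_N)$ is also the distribution of the reserve given the whole triangle.

\subsection{Sharpness of the conditions}
A \emph{procedure} is any sequence of distributions $\wh\cL_N$ on $\mathbb R$ that depend measurably on $\cD_N$. This includes every bootstrap. It is \emph{consistent for the reserve} in a model if $\beta_{a_N}(\wh\cL_N,\cL(R_N|\cQ_N))\pto0$, and \emph{consistent for the root} if the same holds with $R_N-\wh R_N$ in place of $R_N$.

Let $t=(t_j)$ be a summable non-negative sequence with $t_0>0$. Let $\mathcal M(t)$ be the class of models that satisfy Assumptions \ref{A1} and \ref{A2} and $ct_j\le s_j\le Ct_j$ for some $c,C>0$ and all $j$. Define $\rho_N(t)$ by \eqref{eq:rho} with $t_j$ in place of $s_j$.

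\begin{thm}[Exact range of consistency]\label{thm:sharp}
The following holds both for the reserve and for the root.
\begin{itemize}
\item[(i)] A procedure that is consistent in every model of $\mathcal M(t)$ exists if and only if $\rho_N(t)\to0$. In that case the bootstrap of Section \ref{sec:boot} is one.
\item[(ii)] Assumption \ref{A2}(ii) cannot be dropped. No procedure is consistent in all models that satisfy Assumption \ref{A1} with $f_j\ge1$, $\prod_jf_j<\infty$ and $\sigma_j^2\asymp(2/3)^j$.
\end{itemize}
\end{thm}

\begin{rem}[On the asymptotic results]\
\begin{itemize}
\item[(i)] The negative statements are pointwise: each procedure fails in some fixed model. In part (i), this model can be taken to have over-dispersed Poisson increments with known dispersions. So knowledge of the parametric family does not help there.
\item[(ii)] Let $s_j\asymp j^{-2}(\log j)^{-\nu}$. Then $W_N\asymp(\log N)^{1-\nu}$. Further, $V_N$ is bounded for $\nu>1$, of order $\log\log N$ for $\nu=1$, and of order $(\log N)^{1-\nu}$ for $\nu<1$. Consistency is therefore possible exactly for $\nu\ge1$.
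\end{itemize}
\end{rem}

\section{Asymptotic Theory for the Estimation Uncertainty}\label{sec:pert}

Pertinence asks that $T_N$ be mimicked on its own scale $b_N=\mu_N/\sqrt N$. The following condition makes the late columns negligible on this scale.

\begin{ann}[Late columns]\label{A3}
With $W_{N,K}=\sum_{j=K}^{N-1}(j+1)^2s_j/(N-j)$, we have $\lim_{K\to\infty}\limsup_{N\to\infty}NW_{N,K}=0$.
\end{ann}

Since $N/(N-j)\le j+1$, it holds if $\sum_j(j+1)^3s_j<\infty$. It implies $\sum_j(j+1)^2s_j<\infty$. Put
\[
A_j=\sum_{r\le j}M_{r,r},\qquad \Xi=\sum_{j\ge0}A_j^2s_j.
\]

\subsection{Conditioning on a vanishing fraction of the diagonal}

\begin{thm}[Consistency for the estimation part]\label{thm:pert}
Suppose Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, $\ell_N\to\infty$ and $\ell_N/N\to0$. Then $\Xi<\infty$ almost surely, and both $\cL(T_N/b_N|\cQ_{\ell_N})$ and $\cL^*(T_N^*/b_N)$ converge weakly, in probability, to the centered normal distribution with variance $\Xi$.
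\end{thm}

Up to the factor $\mu_\infty^2$, the variance $\Xi$ is the one found for the original Mack bootstrap in Theorem 4.10 of \citet{SJ24}. It is thus the correct variance given the recent accident years.

\subsection{Conditioning on a positive fraction of the diagonal}
Take any model $P$ with Markov rows that satisfies Assumptions \ref{A1}, \ref{A2} and \ref{A3}, and suppose that
\begin{equation}\label{eq:forget}
\text{for some $j_0$, the claim $X_0$ is not almost surely a function of $X_{j_0}$.}
\end{equation}
This holds, for example, if $X_0$ is not constant and $X_1$ given $X_0$ has a density that is positive on a half-line. For $\vartheta>0$, let $P_\vartheta$ have the same transition distributions as $P$, and an initial distribution proportional to $e^{-\vartheta x}P(X_0\in dx)$. The law of a row under $P_\vartheta$ is equivalent to its law under $P$, and the $s_j$ change by a constant factor. So every $P_\vartheta$ satisfies the same assumptions.

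\begin{thm}[No procedure is pertinent]\label{thm:nopert}
Let $\ell_N\le N$ and $\limsup_N\ell_N/N>0$, for instance $\ell_N=N$. For every procedure $\wh\cL_N$, which may depend on $P$, the set of $\vartheta>0$ for which
\[
\beta_{b_N}\big(\wh\cL_N,\cL_\vartheta(T_N|\cQ_{\ell_N})\big)\to0\quad\text{in $P_\vartheta$-probability}
\]
has Lebesgue measure zero.
\end{thm}

\begin{rem}[On backward bootstrapping]
The obstacle is the location of the conditional distribution. It moves by the order $b_N$ when $\vartheta$ moves by $N^{-1/2}$, and such a change cannot be detected reliably.

Theorem 6.3 of \citet{SJ24} derives pertinence of a backward bootstrap from their Assumption 6.2. In their notation, part (i) of that assumption requires a non-degenerate normal limit for the inflated differences $f^+_{j,n}(\cQ_{I,n})-\wh f_{j,n}$. However, the algorithm in the arXiv version has $E^+(C^+_{i,j}|C^+_{i,j+1})=C^+_{i,j+1}/\wh f_{j,n}$. Hence the ratio of conditional means $f^+_{j,n}(\cQ_{I,n})$ equals $\wh f_{j,n}$ identically, and the assumption is not met. Theorem \ref{thm:nopert} shows that no other choice of backward distributions achieves pertinence.
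\end{rem}

\section{Conclusion}\label{sec:concl}

In Mack's model with positive ultimate claims, the conditional distribution of the reserve is estimable exactly when $\rho_N\to0$, and one distribution-free bootstrap covers this whole range. Under Assumption \ref{A3}, the same bootstrap mimics the estimation uncertainty given a vanishing fraction of the diagonal, which is as much as any procedure can do. These results are asymptotic. They give no rates, and we have not studied the performance in triangles of the sizes common in practice, where few rows may be matched.

\appendix

\section{Auxiliary results}

The symbols $o_P$ and $O_P$ refer to the joint law of the data and the bootstrap variables. Constants $C$ may change from line to line.

\begin{lem}\label{lem:metric}\
\begin{itemize}
\item[(i)] $\beta(\cL(Z|\mathcal F),\cL(Z'|\mathcal F))\le E(2\wedge|Z-Z'|\mid\mathcal F)$ for any $\sigma$-field $\mathcal F$.
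\item[(ii)] Let $G_N,H_N$ be random distributions with second moments $O_P(1)$. If the difference of their characteristic functions tends to zero in probability at every point, then $\beta(G_N,H_N)\pto0$.
\item[(iii)] For all $B,c>0$ there is $\beta_0>0$ with the following property. If $G$ and $H$ have variances at most $B$ and means at least $c$ apart, then $\beta(G,H)\ge\beta_0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is immediate. For (ii), let $D(G,H)$ be the integral of the absolute difference of the characteristic functions against $e^{-t^2}dt$. Then $ED(G_N,H_N)\to0$ by dominated convergence. On the weakly compact set of distributions with second moment at most $B$, the metric $D$ is weakly continuous, and hence uniformly equivalent to $\beta$.

If (iii) fails, there are such pairs with $\beta(G_n,H_n)\to0$. After translation $G_n$ is centered, and along a subsequence $G_n$ and $H_n$ have a common weak limit. Tightness and the variance bound keep the means of $H_n$ bounded. So all second moments are bounded, and both sequences of means converge to the mean of the limit. This is a contradiction.
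\end{proof}

Let $\cB_j=\sigma(X_{r,k}:r\ge0,\ k\le j)$, and put
\[
S_j=\sum_{d=j+1}^NM_{d,j},\qquad \delta_j=\frac{\wh f_j}{f_j}-1=\frac1{S_j}\sum_{d=j+1}^Ne_{d,j},\qquad
\delta_j^*=\frac{\wh f_j^*}{\wh f_j}-1,\qquad \wh s_j=\frac{\wh\sigma_j^2}{f_j^2\mu_j}.
\]
Then $E(\delta_j|\cB_j)=0$ and $E(\delta_j^2|\cB_j)=s_j/S_j$. Given the data, the $\delta_j^*$ are independent centered normal variables with variances $\wh s_j/((1+\delta_j)^2S_j)$. Expanding the square in $\wh\sigma_j^2$ gives
\begin{equation}\label{eq:shat}
(N-j-1)\wh s_j=\sum_{d=j+1}^N\frac{e_{d,j}^2}{M_{d,j}}-S_j\delta_j^2,\qquad\text{so that}\quad E(\wh s_j|\cB_j)\le s_j.
\end{equation}
With $\pi_j=\prod_{k<j}(1+\delta_k)$ and $\pi_j^*=\prod_{k<j}(1+\delta_k^*)$, telescoping gives
\begin{equation}\label{eq:tele}
T_N=-\mu_N\sum_{j<N}\wh A_j\delta_j,\qquad T_N^*=-\mu_N\sum_{j<N}A_j^*\delta_j^*,
\end{equation}
where $\wh A_j=\sum_{r\le j}M_{r,r}\pi_j/\pi_r$ and $A_j^*=\sum_{r\le j}M_{r,r}\pi_N\pi_j^*/(\pi_r\pi_r^*)$. Under Assumption \ref{A2}(i), Doob's inequality for $M_j-M_0$ shows that $\overline M=\sup_jM_j$ is integrable.

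\begin{lem}\label{lem:est}
Suppose Assumptions \ref{A1} and \ref{A2} hold.
\begin{itemize}
\item[(i)] $\sup_jA_j/(j+1)<\infty$ almost surely, and $\max_{j<N}(N-j)/S_j=O_P(1)$.
\item[(ii)] $\max_{j\le N}(|\pi_j-1|+|\pi_j^*-1|)=o_P(1)$.
\item[(iii)] The sums $\sum_{j=K}^{N-1}\wh A_j\delta_j$ and $\sum_{j=K}^{N-1}A_j^*\delta_j^*$ are $O_P(W_{N,K}^{1/2})$, with constants that do not depend on $K$. In particular, $T_N$ and $T_N^*$ are $O_P(a_N\rho_N^{1/2})$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The sum $A_j$ is at most a sum of $j+1$ independent copies of $\overline M$, so the strong law gives the first claim. Next, $S_j\ge\sum_{d=j+1}^N\inf_kM_{d,k}$. Read in the order $d=N,N-1,\dots$, these summands are i.i.d.\ and positive. The infimum of the running averages of such a sequence is almost surely positive.

(ii) Let $(y_j)$ be martingale differences whose conditional variances have the sum $\langle y\rangle$. Stopping before the accumulated conditional variance exceeds $z$, and using the inequalities of Doob and Markov, we get
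\begin{equation}\label{eq:stop}
\max\Big\{P\Big(\max_k\Big|\sum_{j\le k}y_j\Big|>x\Big),\ P\Big(\sum_jy_j^2>x^2\Big)\Big\}\le\frac z{x^2}+P(\langle y\rangle>z).
\end{equation}
By (i) and dominated convergence, $\langle\delta\rangle=O_P(1)\sum_{j<N}s_j/(N-j)=o_P(1)$. Now \eqref{eq:stop} and $|\log(1+x)-x|\le x^2$ for $|x|\le1/2$ give the claim for $\pi_j$. They also give $\max_j|\delta_j|=o_P(1)$. Hence $\langle\delta^*\rangle=O_P(1)\sum_{j<N}\wh s_j/(N-j)$, which is $o_P(1)$ by \eqref{eq:shat}. The claim for $\pi_j^*$ follows in the same way.

(iii) The factor $\wh A_j$ is $\cB_j$-measurable, and $A_j^*$ is determined by the data and $\zeta_0,\dots,\zeta_{j-1}$. So both sums consist of martingale differences. By (i) and (ii), their conditional variances add up to at most $O_P(1)\sum_{j=K}^{N-1}(j+1)^2(s_j+\wh s_j)/(N-j)$, where the $O_P(1)$ factor does not depend on $K$. Apply \eqref{eq:shat} and \eqref{eq:stop}.
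\end{proof}

Let $m=N-L+1$ and $\lambda=(Nh)^{1/2}$. For $r<L$, let $p_r$ be the mass that the law of $X_r$ gives to the cell of $X_{r,r}$. Given $X_{r,r}$, the count $k_r$ is binomial with parameters $m$ and $p_r$. Put
\[
J_r=\one\{mp_r\ge\lambda\},\qquad J_r'=J_r\one\{k_r\ge\lambda/2\}.
\]
For large $N$, every row with $J_r'=1$ is matched.

\begin{lem}\label{lem:cell}
Under Assumptions \ref{A1} and \ref{A2}(i), $\eta_N:=\max_{r<L}E[M_{r,r}(1-J_r')]\to0$.
\end{lem}

\begin{proof}
By Chebyshev's inequality, $J_rP(k_r<\lambda/2|X_{r,r})\le4/\lambda$. For $\epsilon\in(0,1)$, the interval $[\epsilon\mu_r,\mu_r/\epsilon]$ meets at most $2+2h^{-1}\log(1/\epsilon)$ cells. Each cell on which $J_r=0$ has mass less than $\lambda/m$. Hence
\[
\eta_N\le\frac4\lambda+\epsilon+E\big[\overline M\one\{\overline M>1/\epsilon\}\big]+\frac1\epsilon\Big(2+\frac{2\log(1/\epsilon)}h\Big)\frac\lambda m.
\]
Since $\lambda/(mh)\le2/\lambda\to0$, it remains to let $N\to\infty$ and then $\epsilon\to0$.
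\end{proof}

\section{Proofs of Section \ref{sec:theory}}

\subsection{Proof of Theorem \ref{thm:process}}
Put $\rho_N'=(NV_N)^{-1}\sum_{j<N}(j+1)^2s_j$. Then $\rho_N'\to0$ in both parts: in (i) because $\rho_N'\le\rho_N$, and in (ii) by Kronecker's lemma. Also $V_N-V_L\le2\rho_N'V_N$.

For $r<L$, let $v_r=V_N^{-1}\sum_{j=r}^{L-1}s_j$. These numbers are non-increasing with $\sum_rv_r\le1$, so $v_r\le1/(r+1)$. Moreover $\sum_r(r+1)v_r\le N\rho_N'$. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:sqrtv}
\Big(\sum_{r<L}v_r^{1/2}\Big)^2\le\sum_{r<L}(r+1)^{-1/2}\sum_{r<L}(r+1)^{1/2}v_r\le2N(\rho_N')^{1/2}.
\end{equation}
Let $\xi_{d,r}=V_N^{-1/2}(M_{d,L}-M_{d,r})$, and let $\bar\xi_r$ be its average over $d\in\cN_r$. The set $\cN_r$ is $\cB_r$-measurable. Given $\cB_r$, the $\xi_{d,r}$ are centered and independent over $d$, with variances $v_rM_{d,r}$. In particular,
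\begin{equation}\label{eq:xi}
E(\xi_{d,r}^2|\cB_r)\le e^hv_rM_{r,r}\quad(d\in\cN_r),\qquad E(\bar\xi_r^2|\cB_r)\le e^hv_rM_{r,r}/k_r.
\end{equation}
Define
\[
Y_N=\sum_{r<L}\xi_{r,r},\qquad Y_N^*=\sum_{r\text{ matched}}(\xi_{d_r,r}-\bar\xi_r).
\]
Then $EY_N^2\le1$ and $EY_N^{*2}\le e^h$.

\medskip\noindent\emph{Step 1: reduction to $Y_N$ and $Y_N^*$.} We show
\begin{equation}\label{eq:red}
E(U_N/a_N-Y_N)^2\to0,\qquad E^*(U_N^*/a_N-Y_N^*)^2\pto0.
\end{equation}
The first expectation equals $(V_N-V_L)/V_N$. For the second, write $U_N^*=U'+U''$ with
\[
U'=\wh F_{L,N}\sum_{r\text{ matched}}(X_{r,L}^*-E^*X_{r,L}^*),\qquad U''=\sum_{r=0}^N(X_{r,N}^*-\wh F_{\tau_r,N}X_{r,\tau_r}^*).
\]
For a matched row,
\begin{equation}\label{eq:copy}
X_{r,L}^*/\mu_L=M_{r,r}+V_N^{1/2}(M_{r,r}/M_{d_r,r})\,\xi_{d_r,r},\qquad|M_{r,r}/M_{d_r,r}-1|\le e^h-1.
\end{equation}
The draws $d_r$ are independent, so \eqref{eq:xi} gives $U'/a_N=(\pi_N/\pi_L)(Y_N^*+Y')$ with $EY'^2\le(e^h-1)^2e^h\to0$. By Lemma \ref{lem:est}(ii), $E^*(U'/a_N-Y_N^*)^2\pto0$. By the same lemma,
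\[
E^*U''^2=\sum_{r=0}^NE^*X_{r,\tau_r}^*\sum_{j=\tau_r}^{N-1}\wh F_{\tau_r,j}\wh\sigma_j^2\wh F_{j+1,N}^2
=O_P(1)\,\mu_N^2\sum_{r=0}^N\frac{E^*X_{r,\tau_r}^*}{\mu_{\tau_r}}\sum_{j=\tau_r}^{N-1}\wh s_j.
\]
For a matched row, $E^*X_{r,L}^*/\mu_L$ is $\cB_L$-measurable, and by \eqref{eq:copy} its conditional mean given $\cB_r$ is $M_{r,r}$. By \eqref{eq:shat}, the last double sum therefore has expectation at most
\[
\sum_{j=L}^{N-1}(j+1)s_j+V_N\sum_{r<L}v_rE[M_{r,r}\one\{k_r<k_0\}]\le(2\rho_N'+\eta_N)V_N
\]
for large $N$. This proves \eqref{eq:red}.

\medskip\noindent\emph{Step 2: characteristic functions.} Fix $t\in\mathbb R$; constants may depend on $t$. The function $g(x)=e^{itx}-1-itx$ satisfies
\[
|g(x)|\le C(|x|\wedge x^2),\qquad|g(x-y)-g(x)|\le C|y|(|x|+|y|).
\]
At $t$, the characteristic functions of $\cL(Y_N|\cQ_N)$ and $\cL^*(Y_N^*)$ are $\prod_{r<L}\varphi_r$ and $\prod_{r<L}\varphi_r^*$, where
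\[
\varphi_r=1+E(g(\xi_{r,r})|X_{r,r}),\qquad\varphi_r^*=1+\frac1{k_r}\sum_{d\in\cN_r}g(\xi_{d,r}-\bar\xi_r),
\]
with $\varphi_r^*=1$ for unmatched rows. Note that $|\varphi_r-1|\le Cv_rM_{r,r}$. Let $\bar\varphi_r$ be the conditional mean of $\varphi_r$ given the cell of $X_{r,r}$, and put
\[
\gamma_r=\frac{J_r}{mp_r}\sum_{d\in\cN_r}g(\xi_{d,r}),\qquad\bar\gamma_r=E(\gamma_r|\cQ_{L-1})=J_r(\bar\varphi_r-1).
\]
We split
\begin{equation}\label{eq:four}
\Delta_r:=\varphi_r^*-\varphi_r=(\varphi_r^*-1-\gamma_r)+(\bar\gamma_r+1-\bar\varphi_r)+(\gamma_r-\bar\gamma_r)+(\bar\varphi_r-\varphi_r).
\end{equation}

\emph{The first two terms.} If $J_r'=0$, then $J_rk_r\le mp_r$, and \eqref{eq:xi} bounds $E(|\varphi_r^*-1|+|\gamma_r|\mid\cB_r)$ by $Cv_rM_{r,r}$. If $J_r'=1$, then \eqref{eq:xi} and the bounds on $g$ give
\[
E(|\varphi_r^*-1-\gamma_r|\mid\cB_r)\le Cv_rM_{r,r}\Big(\lambda^{-1/2}+\Big|1-\frac{k_r}{mp_r}\Big|\Big).
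\]
On $\{J_r=1\}$, the last absolute value has conditional mean at most $\lambda^{-1/2}$ given $X_{r,r}$. The second term of \eqref{eq:four} equals $(1-J_r)(1-\bar\varphi_r)$, and $J_r$ is a function of the cell. Altogether,
\begin{equation}\label{eq:t12}
\sum_{r<L}E\big(|\varphi_r^*-1-\gamma_r|+|\bar\gamma_r+1-\bar\varphi_r|\big)\le C(\eta_N+\lambda^{-1/2})\to0.
\end{equation}

\emph{The third term.} Different rows share donors, so we sum by donor. For a fixed set $B\subset\{0,\dots,L-1\}$,
\[
\sum_{r\in B}\gamma_r=\frac1m\sum_{d=L}^N\Gamma_d,\qquad\Gamma_d=\sum_{r\in B}w_{d,r}\,g(\xi_{d,r}),\qquad w_{d,r}=\frac{J_r\one\{d\in\cN_r\}}{p_r}.
\]
Given $\cQ_{L-1}$, the $\Gamma_d$ are i.i.d. Given row $d$ instead, the weights $w_{d,r}$ are independent over $r$, since $w_{d,r}$ is then a function of $X_{r,r}$. If the cell of $X_{d,r}$ has mass $p\ge\lambda/m$, then $w_{d,r}$ equals $1/p$ with probability $p$ and vanishes otherwise. If $p<\lambda/m$, then $w_{d,r}=0$. So the weights have conditional mean at most one and conditional variance at most $m/\lambda$. Since $E|g(\xi_{d,r})|^2\le Cv_r$, Minkowski's inequality yields
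\begin{equation}\label{eq:t3}
E\Big|\sum_{r\in B}(\gamma_r-\bar\gamma_r)\Big|^2\le\frac{E|\Gamma_N|^2}m\le\frac Cm\Big(\sum_{r\in B}v_r^{1/2}\Big)^2+\frac C\lambda\sum_{r\in B}v_r.
\end{equation}
By \eqref{eq:sqrtv}, this tends to zero uniformly in $B$. Applied to singletons, it also gives $\sum_rE|\gamma_r-\bar\gamma_r|^2\le C/m+C/\lambda\to0$.

\emph{The fourth term.} The variables $\bar\varphi_r-\varphi_r$ are independent and centered. We claim that
\begin{equation}\label{eq:t4}
\sum_{r<L}E|\bar\varphi_r-\varphi_r|^2\to0.
\end{equation}
Each summand is at most $E|\varphi_r-1|^2$. As $|\varphi_r-1|\le2$ and $v_r\le1/(r+1)$, we have for all $N$
\begin{equation}\label{eq:tail}
\sum_{K\le r<L}E|\varphi_r-1|^2\le CE\big[\overline M(1\wedge\overline M/K)\big],
\end{equation}
and the right-hand side vanishes as $K\to\infty$. So it suffices to consider a fixed $r$. If $V_N\to\infty$, then $v_r\to0$ and $E|\varphi_r-1|^2\le Cv_r\to0$. Otherwise $\xi_{r,r}$ converges in $L_2$, so $\varphi_r$ converges in $L_2$ to a bounded function of $X_{r,r}$. This function is within any given $\epsilon>0$, in $L_2$, of a bounded uniformly continuous function of $\log X_{r,r}$. The oscillation of the latter on cells tends to zero. Since conditional expectation is an $L_2$-contraction, $\limsup_N\|\bar\varphi_r-\varphi_r\|_2\le2\epsilon$. This proves \eqref{eq:t4}.

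\medskip\noindent\emph{Step 3: proof of (i).} By \eqref{eq:four}--\eqref{eq:t4}, for every fixed $K$,
\[
\sum_{r<L}|\Delta_r|^2\pto0,\qquad\sum_{K\le r<L}\Delta_r\pto0.
\]
On the half-plane $\operatorname{Re}z\le0$, the exponential function is $1$-Lipschitz and satisfies $|e^z-1-z|\le|z|^2/2$. Replacing each factor $\varphi$ with index $r\ge K$ by $e^{\varphi-1}$ therefore gives
\begin{align*}
\Big|\prod_r\varphi_r^*-\prod_r\varphi_r\Big|
&\le\sum_{r<K}|\Delta_r|+\Big|\sum_{r\ge K}\Delta_r\Big|+\frac12\sum_{r\ge K}\big(|\varphi_r^*-1|^2+|\varphi_r-1|^2\big)\\
&\le o_P(1)+\frac32\sum_{r\ge K}|\varphi_r-1|^2.
\end{align*}
By \eqref{eq:tail}, the left-hand side tends to zero in probability. Lemma \ref{lem:metric}(ii) now yields
\begin{equation}\label{eq:core}
\beta\big(\cL^*(Y_N^*),\cL(Y_N|\cQ_N)\big)\pto0.
\end{equation}
Part (i) follows from \eqref{eq:red} and Lemma \ref{lem:metric}(i).

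\medskip\noindent\emph{Step 4: proof of (ii).} Here $Y_N$ and $U_N/a_N$ converge to $Y_\infty$ in $L_2$. Their laws given $\cQ_N$ equal their laws given $\cQ_\infty$, and so converge to $\cG$ in $d_2$, in probability. By \eqref{eq:core}, $\cL^*(Y_N^*)\to\cG$ weakly in probability.

Let $z=E(Y_\infty^2|\cQ_\infty)$ and $z_N=E^*Y_N^{*2}$. Second moments are weakly lower semicontinuous, so $(z-z_N)_+\to0$ in probability, and in $L_1$ by dominated convergence. As $Ez=1$ and $Ez_N\le e^h$,
\[
E|z_N-z|=2E(z-z_N)_++Ez_N-1\to0.
\]
Weak convergence together with convergence of second moments is equivalent to $d_2$-convergence \citep[Lemma 8.3]{BF}. Hence $d_2(\cL^*(Y_N^*),\cG)\pto0$, and \eqref{eq:red} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:est}(iii), $T_N/a_N$ and $T_N^*/a_N$ tend to zero in probability. The claim for the root follows from Theorem \ref{thm:process}(i) and Lemma \ref{lem:metric}(i). So does the claim for the reserve, because $R_N=E(R_N|\cQ_N)+U_N$ and $\wh R_N=E(R_N|\cQ_N)-T_N$.

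For the last claim, let $G$ be the continuous distribution function of $\cG$. The bootstrap distribution function of $(U_N^*+T_N^*)/a_N$ converges uniformly to $G$ in probability, so $G(q^*(u)/a_N)\pto u$ for $u\in(0,1)$. Also $G((R_N-\wh R_N)/a_N)\pto G(Y_\infty)$, and $G(Y_\infty)$ is uniform given $\cQ_\infty$. Hence $\one\{R_N\in\mathcal I_N\}$ converges in $L_1$ to $\one\{\alpha/2<G(Y_\infty)<1-\alpha/2\}$, whose conditional mean given $\cQ_N$ is $1-\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
If $\rho_N(t)\to0$, then $\rho_N\to0$ throughout $\mathcal M(t)$, and Theorem \ref{thm:main} applies. It remains to prove the negative statements. In this proof, $V_N$ and $W_N$ are formed with the $t_j$, where $t_j=(2/3)^j$ in part (ii).

\medskip\noindent\emph{The models.} Let $q=1$ in part (i) and $q=1/2$ in part (ii). Let $X_0$ be uniform on $\{1,2\}$, and
\[
X_{j+1}=qX_j+\psi_j\Pi_j,\qquad\Pi_j\mid X_0,\dots,X_j\ \sim\ \mathrm{Poisson}\big((f_j-q)X_j/\psi_j\big).
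\]
This is Mack's model with $\sigma_j^2=\psi_j(f_j-q)$. We choose the $\psi_j>0$ such that $1,\psi_0,\psi_1,\dots$ are linearly independent over $\mathbb Q$. Then $X_r$ determines $X_0,\dots,X_{r-1}$, so $\wh R_N$ is a function of $\cQ_N$. The conditional laws of the root and of the reserve thus differ by a known shift, and it suffices to treat the reserve.

The $f_j$ will depend on $\omega\in\{0,1\}^{\mathbb N}$, and we use sample sizes $N=N_k$. We call $\omega$ and $\omega'$ \emph{neighbours} if they differ only in $\omega_k=0$, $\omega_k'=1$. All models have the same countable set of possible triangles $x$. We verify the following properties, with positive constants that do not depend on $\omega$ or $k$.
\begin{itemize}
\item[(a)] $f_j\ge1$, $\mu_j\le\bar\mu$ and $t_j/2\le\sigma_j^2\le4t_j$.
\item[(b)] For neighbours, $\sum_x\min\{P_\omega(\cD_N=x),P_{\omega'}(\cD_N=x)\}\ge p$.
\item[(c)] For neighbours, $E_{\omega'}(R_N|\cQ_N)-E_\omega(R_N|\cQ_N)\ge cV_N^{1/2}$ with a $P_\omega$-probability that tends to one as $k\to\infty$, uniformly in $\omega$.
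\end{itemize}

\medskip\noindent\emph{Construction for (i).} Suppose $\limsup_N\rho_N(t)>2c^2>0$. Any fixed finite set of indices contributes $o(1)$ to $W_N$, while $V_N\ge t_0$. So there are $0=N_0<N_1<\dots$ such that, with $B_k=\{N_{k-1},\dots,N_k-1\}$ and for all $k\geq1$,
\[
w_k:=\sum_{j\in B_k}\frac{(j+1)^2t_j}{N_k-j}\ge c^2V_{N_k},\qquad\sum_{j\ge N_k}t_j\le4^{-k}.
\]
For $j\in B_k$ put
\[
\theta_j=\frac{(j+1)t_j}{(N_k-j)w_k^{1/2}},\qquad f_j=1+(1+\omega_k)\theta_j,\qquad\psi_j\in[t_j/\theta_j,\,2t_j/\theta_j].
\]
If $t_j=0$, then $\Pi_j=0$ and the size of $\psi_j$ is irrelevant. By the Cauchy--Schwarz inequality, $\sum_{j\in B_k}\theta_j\le(\sum_{j\in B_k}t_j)^{1/2}$. Thus $\sum_j\theta_j<\infty$, and (a) holds. Since $X_j\ge1$, all these models belong to $\mathcal M(t)$.

The Kullback--Leibler divergence of $\mathrm{Poisson}(z)$ from $\mathrm{Poisson}(2z)$ is $z(1-\log2)\le z$. By the chain rule, the divergence between the laws of $\cD_{N_k}$ under neighbours is at most
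\[
\bar\mu\sum_{j\in B_k,\ t_j>0}(N_k-j)\theta_j^2/t_j=\bar\mu.
\]
The inequality $\int\min(dP,dQ)\ge\frac12e^{-KL(P,Q)}$ \citep[Lemma 2.6]{Tsy} gives (b). As all $f_j$ and all $X_{r,r}$ are at least one, the difference in (c) is always at least $\sum_{j\in B_k}(j+1)\theta_j=w_k^{1/2}\geq cV_{N_k}^{1/2}$.

\medskip\noindent\emph{Construction for (ii).} Take $\psi_j\in[t_j,2t_j]$ and $N_k=2^k$, $k\ge1$. Let $f_j=1+\omega_k/N_k$ for $j=N_k-1$, and $f_j=1$ for all other $j$. Then (a) holds. Under neighbours, the laws of $\cD_N$ differ only in the last transition of the oldest row. On the event that all Poisson counts of that row vanish, the mass function under $\omega'$ is the smaller one. This event has $P_{\omega'}$-probability at least $\exp(-\sum_j2\cdot2^{-j}/t_j)=e^{-8}$, which gives (b).

The difference in (c) is at least $N^{-1}\sum_{r<N}X_{r,r}$. These summands are independent, with means at least $3/2$ and uniformly bounded variances. Since $V_N$ is bounded, Chebyshev's inequality gives (c).

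\medskip\noindent\emph{Conclusion.} By (a), $a_N\asymp V_N^{1/2}$. Also by (a), the conditional variances of $R_N$ under both neighbours are at most $C\sum_{j<N}t_j\sum_{r\le j}X_{r,r}$, which has expectation at most $CV_N$. So there is a constant $B$ such that, for large $k$ and outside a set of $P_\omega$-probability at most $p/2$, both variances are at most $BV_N$ and the inequality in (c) holds. Outside this set, Lemma \ref{lem:metric}(iii) shows that the two conditional laws of $R_N$ have $\beta_{\sqrt{V_N}}$-distance at least $\beta_0$.

For a procedure, let $\varrho_k(\omega)=E_\omega\beta_{\sqrt{V_N}}(\wh\cL_N,\cL_\omega(R_N|\cQ_N))$ with $N=N_k$. This depends only on $\omega_1,\dots,\omega_k$. By (b) and the triangle inequality, $\varrho_k(\omega)+\varrho_k(\omega')\ge\beta_0p/2$ for neighbours. Averaging over fair coin tosses $\omega$ gives $\int\varrho_k(\omega)\,d\omega\ge\beta_0p/4$ for all large $k$. As $\varrho_k\le2$, dominated convergence rules out that $\varrho_k(\omega)\to0$ for every $\omega$. \qed

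\section{Proofs of Section \ref{sec:pert}}

\subsection{Proof of Theorem \ref{thm:pert}}
Lemma \ref{lem:est}(i) and $\sum_j(j+1)^2s_j<\infty$ give $\Xi<\infty$. For $K\geq1$, put
\[
Z_N=\frac{T_N}{b_N},\qquad Z_{N,K}=-\frac1{\sqrt N}\sum_{j<K}A_j\sum_{d=K}^Ne_{d,j},\qquad\Xi_K=\sum_{j<K}A_j^2s_j.
\]
For fixed $j$, we have $S_j/N\pto1$, $\wh A_j\pto A_j$ and $N^{-1/2}\sum_de_{d,j}=O_P(1)$. Hence \eqref{eq:tele}, Lemma \ref{lem:est}(iii) and Assumption \ref{A3} give
\begin{equation}\label{eq:lin}
\lim_{K\to\infty}\limsup_{N\to\infty}E(2\wedge|Z_N-Z_{N,K}|)=0.
\end{equation}
The rows $d\le\ell_N$ contribute $O_P((\ell_N/N)^{1/2})$ to the inner sums of $Z_{N,K}$ after scaling. The vector $(N^{-1/2}\sum_{d=\ell_N+1}^Ne_{d,j})_{j<K}$ is independent of $\cQ_{\ell_N}$. It is asymptotically centered normal with covariance matrix $\mathrm{diag}(s_0,\dots,s_{K-1})$. For large $N$, the $A_j$ with $j<K$ are functions of $\cQ_{\ell_N}$. So $\cL(Z_{N,K}|\cQ_{\ell_N})$ converges in probability to the centered normal law with variance $\Xi_K$. As $\Xi_K\to\Xi$, the first claim follows from \eqref{eq:lin} and Lemma \ref{lem:metric}(i).

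In the same way, $T_N^*/b_N$ is approximated by $-\sqrt N\sum_{j<K}A_j\delta_j^*$ in the sense of \eqref{eq:lin}. Given the data, this variable is centered normal. Its variance tends to $\Xi_K$ in probability, because $\wh s_j\pto s_j$ by \eqref{eq:shat} and the law of large numbers. \qed

\subsection{Proof of Theorem \ref{thm:nopert}}
We pass to a subsequence on which $\ell=\ell_N\ge cN$ for some $c>0$. The $f_j$ do not depend on $\vartheta$, so $T_N$ is the same statistic in all models. The scale $b_N$ depends on $\vartheta$ only through the factor $\mu_0$. Consistency at $\vartheta$ therefore implies $\varrho_N(\vartheta)\to0$, where
\[
\varrho_N(\vartheta)=E_\vartheta\beta_{F_{0,N}/\sqrt N}\big(\wh\cL_N,\cL_\vartheta(T_N|\cQ_\ell)\big)\in[0,2].
\]
This function is measurable by Bayes' formula. With $u=N^{-1/2}$, we will show that
\begin{equation}\label{eq:two}
\liminf_N\{\varrho_N(\vartheta)+\varrho_N(\vartheta-u)\}>0\qquad\text{for every }\vartheta>0.
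\end{equation}
This proves the theorem. Indeed, suppose that $\varrho_N\to0$ pointwise on a compact set $\Theta\subset(0,\infty)$ of positive measure. Then
\[
\int_\Theta\{\varrho_N(\vartheta)+\varrho_N(\vartheta-u)\}\,d\vartheta\le2\int_\Theta\varrho_N(\vartheta)\,d\vartheta+2\,\mathrm{Leb}\big((\Theta-u)\setminus\Theta\big)\to0,
\]
which contradicts \eqref{eq:two} by Fatou's lemma.

Fix $\vartheta$. From now on $P,E,\cL$ refer to $\vartheta$, and $P',E',\cL'$ refer to $\vartheta-u$. The variables $M_j$, $e_j$, $A_j$, $Z_N$ and $Z_{N,K}$ are always normalized with the $\mu_j$ of $\vartheta$. The $e_j$ are martingale differences under both laws, and $X_0$ has an exponential moment.

\medskip\noindent\emph{Step 1: the two models are contiguous.} On one row, $dP'/dP=w/Ew$ with $w=e^{uX_0}\ge1$. Both $Ew^2/(Ew)^2$ and $Ew\,Ew^{-1}$ are $1+O(u^2)$. So the likelihood ratio $\Lambda$ of the rows $0,\dots,N$ has bounded $E\Lambda^2$ and bounded $E'\Lambda^{-2}=E\Lambda^{-1}$. For any function $\chi$ of these rows with values in $[0,2]$, the Cauchy--Schwarz inequality gives
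\begin{equation}\label{eq:contig}
E'\chi\le C(E\chi)^{1/2},\qquad E\chi\le C(E'\chi)^{1/2}.
\end{equation}
Suppose that \eqref{eq:two} fails. By \eqref{eq:contig} and the triangle inequality, $E\beta(\cL(Z_N|\cQ_\ell),\cL'(Z_N|\cQ_\ell))\to0$ along a further subsequence. By Lemma \ref{lem:metric}(i) and \eqref{eq:contig}, replacing $Z_N$ by $Z_{N,K}$ changes this expectation by at most $C\{E(2\wedge|Z_N-Z_{N,K}|)\}^{1/4}$. So \eqref{eq:lin} yields, along this subsequence,
\begin{equation}\label{eq:close}
\lim_{K\to\infty}\limsup_NE\beta\big(\cL(Z_{N,K}|\cQ_\ell),\cL'(Z_{N,K}|\cQ_\ell)\big)=0.
\end{equation}
We contradict this by Lemma \ref{lem:metric}(iii).

\medskip\noindent\emph{Step 2: the conditional variances are bounded.} The $A_j$ with $j<K$ are independent of the rows $d\ge K$. Under both laws, the second moments of $A_j$ and $e_j$ are at most $C(j+1)^2$ and $Cs_j$. Hence $EZ_{N,K}^2$ and $E'Z_{N,K}^2$ are at most $C\sum_j(j+1)^2s_j<\infty$. By Markov's inequality and \eqref{eq:contig}, both laws in \eqref{eq:close} have variance at most $B\geq1$, outside an event of $P$-probability at most $CB^{-1/2}$. The constant does not depend on $K$ or $N$.

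\medskip\noindent\emph{Step 3: the conditional means differ.} Fix $K\geq j_0$. Rows $d>\ell$ contribute mean zero under both laws. Therefore
\[
E'(Z_{N,K}|\cQ_\ell)-E(Z_{N,K}|\cQ_\ell)=-u\sum_{j<K}A_j\sum_{d=K}^\ell D_{d,j}(X_{d,d}),
\]
where $D_{d,j}(X_d)=E'(e_j|X_d)-E(e_j|X_d)$. Put $\tilde e=e_j-E(e_j|X_d)$ and $H_d=X_0-E(X_0|X_d)$. By Bayes' formula,
\[
D_{d,j}(X_d)=\frac{E(\tilde e\,(w-1)|X_d)}{E(w|X_d)}.
\]
Since $w\ge1$ and $E(\tilde eX_0|X_d)=E(e_jH_d|X_d)$, H\"older's inequality gives
\[
E\big|D_{d,j}(X_d)-uE(e_jH_d|X_d)\big|\le\|\tilde e\|_2\big(\|w-1\|_4^2+\|w-1-uX_0\|_2\big)\le Cu^2
\]
uniformly in $d$. The variables $E(e_jH_d|X_d)$, evaluated at $X_{d,d}$, are independent over $d$ and bounded in $L_{4/3}$. So they obey the weak law of large numbers, and
\begin{equation}\label{eq:means}
E'(Z_{N,K}|\cQ_\ell)-E(Z_{N,K}|\cQ_\ell)=-\sum_{j<K}A_jc_{j}+o_P(1),\qquad c_{j}=\frac1N\sum_{d=K}^\ell E(e_jH_d).
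\end{equation}

By the Markov property, $E(X_0|X_{j_0},X_d)=E(X_0|X_{j_0})$ for $d\ge j_0$. Hence $EH_d^2/\mu_0\ge EH_{j_0}^2/\mu_0=:\kappa$, and $\kappa>0$ by \eqref{eq:forget}. As $E(M_dH_d)=0$, we obtain for $d\ge K$
\[
\sum_{j<K}E(e_jH_d)=E[(M_K-M_d)H_d]-\frac{EH_d^2}{\mu_0}\le\Big(\sum_{j\ge K}s_j\Big)^{1/2}\|X_0\|_2-\kappa\le-\frac\kappa2,
\]
provided $K$ is large. Thus $|\sum_{j<K}c_j|\ge c\kappa/3$ for large $N$.

Now $\sum_{j<K}A_jc_j$ equals $M_{0,0}\sum_{j<K}c_j$ plus a variable that is independent of $M_{0,0}$. By \eqref{eq:forget}, $M_0$ is not constant. So there are $\epsilon,p>0$ with $P(|M_0-x|>\epsilon)\ge p$ for all $x\in\mathbb R$. By \eqref{eq:means}, the two conditional means differ by at least $\epsilon c\kappa/4$ with probability at least $p-o(1)$.

\medskip
Choose $B$ in Step 2 with $CB^{-1/2}\le p/2$. Lemma \ref{lem:metric}(iii) provides $\beta_0>0$, not depending on $K$, such that the expectation in \eqref{eq:close} is at least $\beta_0p/2-o(1)$ for every large $K$. This contradicts \eqref{eq:close} and proves \eqref{eq:two}. \qed

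\end{document}
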